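\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{A globally convergent method for anisotropic travel time tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A globally convergent method is constructed for the recovery of a Riemannian
metric from travel time data in dimension $n\geq 3$. A Carleman Weight
Function, averaged along the rays of the trial metric, makes the least squares
misfit strictly convex on arbitrarily large sets of metrics. The method applies
to all simple manifolds without focal points.
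\end{abstract}

\section{Introduction}

We show that anisotropic travel time tomography in dimension $n\geq 3$ can be
solved by minimizing a strictly convex functional, provided that one family of
wave fronts in the medium is strictly convex. To the best of our knowledge,
this is the first globally convergent method for that problem. Uniqueness was
known, but its proof does not provide a reconstruction procedure. We develop the
method in a general form and then apply it to anisotropic and isotropic media.

Let $M$ be a compact domain with a Riemannian metric $g$. For a geodesic
entering $M$, one measures the point, the direction and the time of its exit.
These are the lens data. The problem is to find $g$, up to a change of
variables, from these data. The manifold is called simple if its boundary is
strictly convex and the exponential map at each point is a diffeomorphism. In
that case the lens data are equivalent to the travel times between boundary
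points, and one obtains the boundary rigidity problem of Michel \cite{Mi}.

Our starting point is the idea of Klibanov \cite{K15}: a Carleman Weight
Function (CWF) with a large parameter $\lambda$ can make a cost functional
strictly convex on a ball of any prescribed radius $R$. In \cite{K15} the CWF
multiplies the residual of a differential equation with a linear principal
part. Here the unknown determines the rays themselves, and the residual is a
function of the ray. We therefore give each ray a weight equal to the harmonic
mean of the squared CWF along it, \emph{computed in the trial metric}. We also
include $k$ derivatives of the residual in the functional. The positive part of
its second derivative then gains the factor $\lambda^{2k}$, whereas the
indefinite part gains only $\lambda^{k}$. Hence, a Carleman estimate for the
linearized problem is sufficient, even if it loses derivatives and powers of
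$\lambda$. We prove such an estimate. As a result, the gradient projection
method converges from every point of the admissible set, whose size $R$ is
arbitrary. This is what \emph{global convergence} means below.

Travel time tomography goes back to Herglotz \cite{He} and Wiechert and
Zoeppritz \cite{WZ}. For simple metrics in a fixed conformal class, uniqueness
and stability are due to Mukhometov and Romanov \cite{MR}. For surfaces we refer
to Pestov and Uhlmann \cite{PU} and Alexakis and Lassas \cite{AL}. The result
closest to ours is that of Stefanov, Uhlmann and Vasy \cite{SUV3}. They proved
uniqueness for anisotropic metrics with a strictly convex foliation, $n\geq3$,
and in particular for simple manifolds without focal points. They also pointed
out the importance of stability and of a reconstruction procedure. Stability
estimates for anisotropic metrics which are close to a given one were obtained
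by Stefanov and Uhlmann \cite{SU1} and Bao and Zhang \cite{BZ}; see \cite{SUV1}
for conformal factors. Our convexity inequality gives a Lipschitz estimate
without any closeness assumption.

Convex functionals for \emph{isotropic} travel time tomography were constructed
by Klibanov \cite{K19}, Klibanov, Li and Zhang \cite{KLZ} and Klibanov, Li,
Romanov and Yang \cite{KLRY}; see also \cite{K26}. These works use fewer data
than we do. However, they treat an approximate model, with a truncated Fourier
series and a grid step bounded from below, and convergence of that model is not
proved. We make no such approximations. The use of the gradient projection
method for functionals with CWFs is due to Bakushinskii, Klibanov and Koshev
\cite{BKK}.

The proof of our Carleman estimate builds on three earlier ideas. Exponential
conjugation together with backprojection along almost tangent rays is due to
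Uhlmann and Vasy \cite{UV}. The weighted solenoidal gauge for tensors is due to
Stefanov, Uhlmann and Vasy \cite{SUV2}. The anisotropic semiclassical scaling
was introduced by Vasy \cite{V} for the ray transform of functions.

Our geometric assumption does not exclude conjugate points. It is more
restrictive than that of \cite{SUV3}, since in the anisotropic case our convex
hypersurfaces are equidistant. Neither assumption covers all simple manifolds,
see Amar \cite{Am} and Lam \cite{La}. We assume a high finite smoothness of the
metric, and we do not optimize constants or report computations.

Section 2 contains the general method. Sections 3 and 4 treat anisotropic and
isotropic media respectively. The two Carleman estimates are proved in
section 5, the only place where complex valued functions occur.

\section{The method}

Let $n\geq3$ and $x=(\overline x,x_n)\in\R^n$. Indices $\alpha,\beta$ run from
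$1$ to $n-1$, and repeated indices are summed. Let $M=\overline\Omega$, where
$\Omega\subset\R^n$ is a bounded smooth domain, and let $G$ be a smooth domain
with $\overline G\subset\Omega$. Let $g_0$ be a known smooth metric on $M$ for
which $\partial M$ is strictly convex. The unknown metric coincides with $g_0$
outside $G$. We set
\[
k=14
\]
and fix an integer $m\geq m_0(n)$. All estimates below involve a finite number
of derivatives of the metric, and that number depends only on $n$. We take
$m_0(n)$ so large that the $H^m$ norm bounds these derivatives uniformly.

Let $\Gamma^l_{ij}$ be the Christoffel symbols of $g$. Denote
\[
\kappa=\kappa(x,\omega)=-\Gamma^n_{\alpha\beta}(x)\omega^\alpha\omega^\beta,
\quad\omega\in\R^{n-1}.
\]
For $R\geq1$, let $\mathcal A(R)$ be the set of metrics $g$ such that
$g-g_0\in H_0^m(G)$ and
\begin{equation}
\|g-g_0\|_{H^m}\leq R,\quad g_x(\theta,\theta)\geq\frac{|\theta|^2}{R},\quad
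\kappa(x,\omega)\geq\frac{|\omega|^2}{R} \label{class}
\end{equation}
for all $x\in M$, $\theta\in\R^n$, $\omega\in\R^{n-1}$. The last inequality says
that the level sets of $x_n$ are strictly convex. Below $C,c>0$ denote constants
which are uniform for $g\in\mathcal A(R)$ and independent of $\lambda$.

Along a geodesic, (\ref{class}) gives
$\ddot x_n\geq|\dot x|^2/(2R)-A\dot x_n^2$ with a constant $A>0$. Hence,
\begin{equation}
\frac{d^2}{dt^2}e^{Ax_n(t)}\geq c|\dot x|^2. \label{convex}
\end{equation}
In particular, the lengths of geodesics in $M$ are uniformly bounded.

Choose $\vartheta>0$ so small that geodesics which make an angle at most
$2\vartheta$ with $\partial M$ miss $\overline G$. Let $\Sigma$ be the set of
inward unit vectors at $\partial M$ whose angle with $\partial M$ exceeds
$\vartheta$. For $z\in\overline\Sigma$, let $x(t)$, $0\leq t\leq\tau$, be the
maximal geodesic with the initial vector $z$. We call it a ray. Rays enter and
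leave $M$ uniformly transversally, and $c\leq\tau\leq C$. The lens data and the
ray transform of a symmetric 2-tensor field $f$ are
\[
\Lambda_g(z)=(x(\tau),\dot x(\tau),\tau)\in\R^{2n+1},\qquad
I_gf(z)=\int_0^\tau f_{x(t)}(\dot x,\dot x)\,dt .
\]

\textbf{Travel Time Tomography Problem.} \emph{Let $H$ be a closed subspace of
the space $H_0^m(G)$ of symmetric 2-tensor fields. Let
$B(R)\subset\mathcal A(R)\cap(g_0+H)$ be a nonempty closed convex set. Find the
metric $g^*\in B(R)$, given the function $\Lambda_{g^*}$ or an approximation
$\Lambda$ of it.}

\subsection{The Carleman estimate}

For a field $f$ on $M$, let $|f|_j^2$ be the sum of squares of its partial
derivatives of orders $0,\dots,j$. Fix a smooth metric on $\overline\Sigma$,
with the volume element $dz$. For a function $F$ on $\Sigma$, put
$|F|_j^2=\sum_{i\leq j}|\nabla^iF|^2$. For $\lambda>1$, the CWF and the
weighted norms are
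\[
\varphi_\lambda(x)=e^{\lambda x_n},\qquad
\|f\|_{j,\lambda}^2=\int_M|f|_j^2\varphi_\lambda^2\,dx .
\]
The weight of the ray $z$ is
\begin{equation}
W_g(z)=\left(\int_0^1\varphi_\lambda^{-2}(x(r\tau))\,dr\right)^{-1}.
\label{weight}
\end{equation}
Let $d(z)$ be the minimum of $x_n$ on this ray. Since $x_n(r\tau)$ is Lipschitz
in $r$,
\begin{equation}
e^{2\lambda d(z)}\leq W_g(z)\leq C\lambda e^{2\lambda d(z)}. \label{depth}
\end{equation}

\begin{definition}\label{def}
The ray transform admits the Carleman estimate on $B(R)$ if there are numbers
$\lambda_0>1$ and $C_1>0$ such that
\begin{equation}
\int_\Sigma W_g|I_gf|_k^2\,dz\geq C_1\lambda^{k+2}\|f\|_{2,\lambda}^2,
\quad\forall g\in B(R),\ \forall f\in H,\ \forall\lambda\geq\lambda_0.
\label{carl}
\end{equation}
\end{definition}

\subsection{The main result and the gradient projection method}

\textbf{Minimization Problem.} \emph{Given $\Lambda\in C^{2k}(\overline\Sigma)$,
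minimize on $B(R)$ the functional}
\begin{equation}
J_\lambda(g)=\int_\Sigma W_g\,|\Lambda_g-\Lambda|_k^2\,dz. \label{J}
\end{equation}

The function $\Lambda$ need not be the lens data of any metric. To evaluate
$J_\lambda(g)$, one only has to trace the rays of $g$. No regularization term is
needed, because $B(R)$ is bounded.

\begin{theorem}\label{main}
Assume that the ray transform admits the Carleman estimate on $B(R)$. Let $K>0$
be arbitrary and $\|\Lambda\|_{C^{2k}(\overline\Sigma)}\leq K$. Then $J_\lambda$
has a Lipschitz continuous Fr\'echet derivative $J'_\lambda(g)\in H$ on $B(R)$.
There are numbers $\lambda_1=\lambda_1(B(R),K)\geq\lambda_0$ and
$C_2=C_2(B(R))>0$ such that for every $\lambda\geq\lambda_1$ the functional
$J_\lambda$ is strictly convex on $B(R)$. Namely, for all $g_1,g_2\in B(R)$,
\begin{equation}
J_\lambda(g_2)-J_\lambda(g_1)-J'_\lambda(g_1)(g_2-g_1)
\geq C_2\lambda^{k+2}\|g_2-g_1\|_{2,\lambda}^2. \label{strict}
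\end{equation}
\end{theorem}

Let $\Pi$ be the projection of $g_0+H$ onto $B(R)$ in the $H^m$ norm. Starting
from any $g^{(0)}\in B(R)$, define
\begin{equation}
g^{(j+1)}=\Pi\big(g^{(j)}-\gamma J'_\lambda(g^{(j)})\big),\quad j=0,1,\dots
\label{grad}
\end{equation}

\begin{theorem}\label{conv}
Under the conditions of Theorem \ref{main}, fix $\lambda\geq\lambda_1$. Let
$\gamma>0$ be so small that $1/\gamma$ is a Lipschitz constant of $J'_\lambda$
on $B(R)$. Then there is a number $C_3=C_3(B(R),K,\lambda,\gamma)$ with the
following properties.

(i) The functional $J_\lambda$ has a unique minimizer $g_{\min}$ on $B(R)$, and
\[
\|g^{(j)}-g_{\min}\|_{H^2(G)}\leq C_3j^{-1/2},\quad j\geq1 .
\]

(ii) If $g^*\in B(R)$ and $\|\Lambda-\Lambda_{g^*}\|_{H^k(\Sigma)}\leq\delta$,
then
\[
\|g^{(j)}-g^*\|_{H^2(G)}\leq C_3(\delta+j^{-1/2}),\quad j\geq1 .
\]

(iii) For all $g_1,g_2\in B(R)$,
\[
\|g_1-g_2\|_{H^2(G)}\leq C_3\|\Lambda_{g_1}-\Lambda_{g_2}\|_{H^k(\Sigma)}.
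\]
\end{theorem}

Nonsmooth noise can be treated as well. Suppose only that
$\|\Lambda-\Lambda_{g^*}\|_{L^2(\Sigma)}\leq\delta$, and let $l$ be an integer
with $2k+n\leq l\leq m-n-2$. The lens data of all metrics of $B(R)$ lie in a
ball of $H^l(\Sigma)\subset C^{2k}(\overline\Sigma)$. Replace $\Lambda$ with its
$L^2$ projection onto this ball. By interpolation, (ii) then holds with
$C\delta^{1-k/l}$ in place of $\delta$.

\subsection{Proof of Theorem 2.1}

The set $\mathcal A(2R)$ contains a neighborhood of $B(R)$. Solutions of
ordinary differential equations depend smoothly on parameters, and rays leave
$M$ transversally. Hence, $\Lambda_g$ and $W_g$, regarded as elements of
$C^{2k}(\overline\Sigma)$, are twice continuously differentiable functions of
$g$ on this neighborhood, with bounded derivatives for each fixed $\lambda$.
This proves the statement about $J'_\lambda$.

Let $f=g_2-g_1$ and $g=g_1+sf\in B(R)$, $0\leq s\leq1$. In this proof a prime
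denotes $d/ds$. Write $E=\Lambda_g-\Lambda$, $W=W_g$ and
\[
S(z)=\left(\int_0^\tau|f|_2^2(x(t))\,dt\right)^{1/2}.
\]
By Santal\'o's formula, integration along rays followed by integration in $z$ is
comparable with integration over the corresponding part of the unit sphere
bundle. Therefore, (\ref{depth}) implies
\begin{equation}
\int_\Sigma WS^2\,dz\leq C\lambda\|f\|_{2,\lambda}^2. \label{S}
\end{equation}

We first estimate the variations of a ray. The pair $X=(x,\dot x)$ solves the
geodesic system $\dot X=V(X,s)$ with initial data independent of $s$. The field
$V$ is a smooth function of $\dot x$, $g$ and $\partial g$. Thus,
\[
|\partial_sV|\leq C|f|_1,\quad|\partial_X\partial_sV|\leq C|f|_2,\quad
|\partial_s^2V|\leq C|f|_1^2 .
\]
Differentiating the system twice in $s$ and using Gronwall's inequality, we
obtain $\sup_t|X'|\leq CS$ and $\sup_t|X''|\leq CS^2$. Near $\partial M$ the
field $V$ does not depend on $s$. Hence, the implicit function theorem at the
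exit point gives $|\tau'|\leq CS$, $|\tau''|\leq CS^2$ and
\begin{equation}
|E''|\leq CS^2. \label{E2}
\end{equation}
It follows also that the first and second $s$-derivatives of $x(r\tau)$ are
bounded by $CS$ and $CS^2$, uniformly in $r\in[0,1]$. Its $z$-derivatives of
orders up to $k$ are bounded by $C$. Differentiating (\ref{weight}), we find
\begin{equation}
|W'|\leq C\lambda SW,\quad|W''|\leq C\lambda^2S^2W,\quad
|W|_k\leq C\lambda^kW. \label{W}
\end{equation}

Let $y=x(\tau)$ be the exit point. The formula for the first variation of length
reads
\[
\tau'=\tfrac12I_gf+g_0(\dot x(\tau),y').
\]
Since $\tau'$ and $y'$ are components of $E'$, we obtain
\begin{equation}
|I_gf|_k\leq C|E'|_k. \label{E1}
\end{equation}

Let $\langle\cdot,\cdot\rangle_k$ be the scalar product associated with
$|\cdot|_k$. Then
\begin{equation}
\frac{d^2}{ds^2}J_\lambda(g)=\int_\Sigma\Big(2W|E'|_k^2
+4W'\langle E,E'\rangle_k+W''|E|_k^2+2W\langle E,E''\rangle_k\Big)dz.
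\label{hess}
\end{equation}
We write $C_K$ for constants which also depend on $K$. We have
$|E|_{2k}\leq C_K$. By (\ref{W}) and the Cauchy--Schwarz inequality,
\[
4|W'\langle E,E'\rangle_k|+|W''||E|_k^2\leq W|E'|_k^2+C_K\lambda^2WS^2 .
\]
The function $E''$ vanishes for rays which miss $\overline G$. So it has compact
support in $\Sigma$, and in the last term of (\ref{hess}) we can move all
derivatives from $E''$ to the other factors. At most $k$ of them fall on $W$.
By (\ref{E2}) and (\ref{W}),
\[
\left|\int_\Sigma W\langle E,E''\rangle_k\,dz\right|
\leq C\int_\Sigma|W|_k|E|_{2k}|E''|\,dz
\leq C_K\lambda^k\int_\Sigma WS^2\,dz .
\]
Substitute these estimates in (\ref{hess}), and use (\ref{S}), (\ref{E1}) and
(\ref{carl}). We obtain
\[
\frac{d^2}{ds^2}J_\lambda(g)\geq
\big(cC_1\lambda^{k+2}-C_K\lambda^{k+1}\big)\|f\|_{2,\lambda}^2
\geq\frac{cC_1}{2}\lambda^{k+2}\|f\|_{2,\lambda}^2
\]
for all sufficiently large $\lambda$. The right hand side does not depend on
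$s$. Multiplying by $1-s$ and integrating over $(0,1)$, we arrive at
(\ref{strict}). \hfill$\square$

\subsection{Proof of Theorem 2.2}

The functional $J_\lambda$ is convex and continuous, and $B(R)$ is weakly
compact. Hence, a minimizer exists. Since
$J'_\lambda(g_{\min})(g-g_{\min})\geq0$ on $B(R)$, estimate (\ref{strict}) gives
\begin{equation}
c_\lambda\|g-g_{\min}\|_{H^2(G)}^2\leq J_\lambda(g)-J_\lambda(g_{\min}),
\quad\forall g\in B(R), \label{growth}
\end{equation}
with some $c_\lambda>0$. In particular, the minimizer is unique.

The point $g^{(j+1)}$ minimizes on $B(R)$ the quadratic function
\[
J_\lambda(g^{(j)})+J'_\lambda(g^{(j)})(g-g^{(j)})
+\frac1{2\gamma}\|g-g^{(j)}\|_{H^m}^2,
\]
which majorizes $J_\lambda(g)$. Together with the convexity of $J_\lambda$, this
yields
\[
J_\lambda(g^{(j+1)})\leq J_\lambda(g)+\frac1{2\gamma}
\Big(\|g-g^{(j)}\|_{H^m}^2-\|g-g^{(j+1)}\|_{H^m}^2\Big),\quad\forall g\in B(R).
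\]
Taking $g=g^{(j)}$, we see that $J_\lambda(g^{(j)})$ does not increase. Taking
$g=g_{\min}$ and summing, we obtain
$J_\lambda(g^{(j)})-J_\lambda(g_{\min})\leq2R^2/(\gamma j)$. Now (\ref{growth})
implies (i). To prove (ii), use (\ref{growth}) with $g=g^*$ and note that
$J_\lambda(g^*)\leq\delta^2\max_M\varphi_\lambda^2$. To prove (iii), apply
Theorem \ref{main} with $\Lambda=\Lambda_{g_1}$. Then $K$ and $\lambda$ can be
chosen to depend only on $B(R)$, and $g_{\min}=g_1$. Thus, (iii) follows from
(\ref{growth}) with $g=g_2$. \hfill$\square$

\section{Travel time tomography for an anisotropic medium}

The lens data do not change under diffeomorphisms which are the identity near
$\partial M$. We remove this freedom by using semigeodesic coordinates,
\begin{equation}
g=dx_n^2+h_{\alpha\beta}(x)\,dx_\alpha dx_\beta. \label{semi}
\end{equation}
Here the level sets of $x_n$ are the fronts of one wave, and $\overline x$
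labels its rays. All $n(n-1)/2$ entries of the symmetric matrix $h$ are unknown
in $G$. Let $g_0$ have the form (\ref{semi}) with a matrix $h_0$. For metrics
(\ref{semi}),
\begin{equation}
\Gamma^n_{\alpha\beta}=-\tfrac12\partial_nh_{\alpha\beta},\qquad
\Gamma^l_{nn}=\Gamma^n_{n\alpha}=0. \label{chr}
\end{equation}
Hence, the fronts are strictly convex exactly when the matrix $\partial_nh$ is
positive definite. This is a convex constraint on $h$.

\textbf{Anisotropic Travel Time Tomography Problem.} \emph{Find a metric $g^*$
of the form (\ref{semi}) from its lens data, assuming that
$h^*-h_0\in H_0^m(G)$ and $\partial_nh^*>0$ in $M$.}

Let $H=\{f\in H_0^m(G):f_{in}=0,\ i=1,\dots,n\}$ and
$B(R)=\mathcal A(R)\cap(g_0+H)$. Explicitly,
\begin{equation}
B(R)=\Big\{g\in g_0+H:\ \|h-h_0\|_{H^m}\leq R,\quad h\geq\frac1R,\quad
\partial_nh\geq\frac2R\ \text{ in }M\Big\}, \label{Ban}
\end{equation}
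where the last two conditions are matrix inequalities. This set is closed and
convex, and it contains $g^*$ for all sufficiently large $R$.

\begin{lemma}[Carleman estimate]\label{Can}
For every $R\geq1$, estimate (\ref{carl}) holds on the set (\ref{Ban}).
\end{lemma}

The proof is given in section 5. Combining this lemma with section 2, we obtain
our result for anisotropic media.

\begin{theorem}\label{Tan}
Let $n\geq3$, let $R\geq1$ be any number for which the set (\ref{Ban}) is
nonempty, and let $\|\Lambda\|_{C^{2k}(\overline\Sigma)}\leq K$. There is a
number $\lambda_1=\lambda_1(B(R),K)$ such that for all $\lambda\geq\lambda_1$
the functional (\ref{J}) satisfies the strict convexity inequality
(\ref{strict}) on this set, and all assertions of Theorem \ref{conv} hold. In
particular, if $g^*\in B(R)$ and $\Lambda=\Lambda_{g^*}$, then the sequence
(\ref{grad}) converges to $g^*$ in $H^2(G)$ from every starting point in $B(R)$.
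\end{theorem}

We now show that the coordinates (\ref{semi}) and the metric outside $G$ need
not be given in advance. A manifold has no focal points if $d|Y|^2/dt>0$ for
$t>0$ whenever $Y$ is a nonzero Jacobi field with $Y(0)=0$. This holds, for
example, if the sectional curvature is nonpositive. We use two known facts about
simple manifolds. The boundary distance function determines the lens data
\cite{Mi}. It also determines the Taylor series of the metric at the boundary in
boundary normal coordinates \cite{LSU,SU2}.

\begin{theorem}\label{focal}
Let $N$ be a smooth compact simple manifold of dimension $n\geq3$ without focal
points. Then its boundary distance function, together with a sufficiently small
collar width $r>0$, yields domains $M,G$, a metric $g_0$ and data $\Lambda$ with
the following property. The manifold $N$ is isometric to $(\overline G,g^*)$,
where $\Lambda_{g^*}=\Lambda$ and $g^*$ belongs to the set (\ref{Ban}) for all
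sufficiently large $R$. Thus, Theorem \ref{Tan} reconstructs $N$ up to isometry.
\end{theorem}

\textbf{Proof.} Using the Taylor series at $\partial N$ and Borel's lemma,
continue the metric smoothly to an exterior collar. The metric in this collar is
known. Let $N_r$ be $N$ with the collar of width $r$. For Jacobi fields with
$Y(0)=0$ and $|\dot Y(0)|=1$, the quantity $t^{-1}d|Y|^2/dt$ is continuous up to
$t=0$. It is positive on the compact set of such fields along geodesic segments
of $N$. Simplicity is also an open condition. Hence, for small $r$, both $N_r$
and $N_{2r}$ are simple and have no focal points.

Fix $p\in\partial N_{2r}$. For a point of $N_r$, let $x_n$ be its distance from
$p$. Let $\overline x$ be the projection onto $T_p\partial N_{2r}$ of the
initial unit vector of the geodesic from $p$ to this point. By simplicity, these
are global coordinates on $N_r$. By the Gauss lemma, the metric $g^*$ has the
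form (\ref{semi}) in them. For $\omega\neq0$, the field
$Y=\omega^\alpha\partial_\alpha$ is a Jacobi field vanishing at $p$. Hence,
$\partial_nh^*(\omega,\omega)=\partial_n|Y|^2>0$.

Let $M$ and $\overline G$ be the images of $N_r$ and $N$. Every geodesic can be
traced in the collar using the known metric, and continued across $N$ using the
lens data of $N$. Therefore, we know the coordinates of all points of the collar
of $N_r$. So we know $M$, $G$, the metric $g^*$ on $M\setminus G$, and
$\Lambda_{g^*}$. Take for $g_0$ any smooth metric (\ref{semi}) equal to $g^*$
outside $G$. Then $g^*-g_0\in H$, and $g^*\in B(R)$ for large $R$.
\hfill$\square$

\section{Travel time tomography for an isotropic medium}

Let $g=\sigma(x)dx^2$ and $g_0=\sigma_0(x)dx^2$, where $\sigma^{-1/2}$ is the
wave speed. Then $\kappa=|\omega|^2\partial_n\sigma/(2\sigma)$. If $x_n$ is the
height, then the inequality $\kappa>0$ means that the speed grows with depth.
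This is the flat form of the condition of \cite{He,WZ}.

\textbf{Isotropic Travel Time Tomography Problem.} \emph{Find $\sigma^*>0$ from
the lens data, assuming that $\sigma^*-\sigma_0\in H_0^m(G)$ and
$\partial_n\sigma^*>0$ in $M$.}

Let $H$ consist of the fields $\psi\,dx^2$ with $\psi\in H_0^m(G)$. The set
\begin{equation}
B(R)=\Big\{g\in g_0+H:\ \|g-g_0\|_{H^m}\leq R,\quad\sigma\geq\frac1R,\quad
\partial_n\sigma\geq\frac{2\sigma}R\ \text{ in }M\Big\} \label{Bis}
\end{equation}
is closed and convex, and it equals $\mathcal A(R)\cap(g_0+H)$.

\begin{lemma}[Carleman estimate]\label{Cis}
For every $R\geq1$, estimate (\ref{carl}) holds on the set (\ref{Bis}).
\end{lemma}

This lemma is also proved in section 5. By section 2, it has the following
consequence.

\begin{theorem}
Theorem \ref{Tan} remains true with the set (\ref{Bis}) in place of the set
(\ref{Ban}).
\end{theorem}

\section{Proofs of the Carleman estimates}

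For fixed $\lambda$, both sides of (\ref{carl}) are continuous functions of
$g,f\in H^m$. Hence, after increasing $R$, we may assume that $g-g_0$ and $f$
belong to $C_0^\infty(G)$. Until subsection 5.5, $g$ is any smooth metric in
$\mathcal A(R)$.

\subsection{Scaling}

Put $\ep=\lambda^{-1/2}$, $D=-i\partial$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Define
\[
D_\ep=(\ep D_{\overline x},\ep^2D_{x_n}),\qquad
[u]_s=\|\langle D_\ep\rangle^su\|_{L^2(\R^n)},\qquad\Op(a)=a(x,D_\ep).
\]
Let $S^r$ be the class of symbols with
$|\nabla_x^i\nabla_\xi^ja|\leq C_{ij}\langle\xi\rangle^{r-j}$, uniformly in
$\ep$. In the variables $(\overline x,x_n/\ep)$, $\Op$ is the usual
semiclassical quantization, and the symbols stay bounded in $S^r$. So the
standard calculus applies, see \cite[Chapters 4 and 9]{Zw} and
\cite[Section 2]{V}. Namely, $[\Op(a)u]_{s-r}\leq C[u]_s$ for $a\in S^r$, and
products and adjoints have the usual expansions in powers of $\ep$. Each such
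estimate involves finitely many seminorms of the symbols.

We will use the following consequence. Let a matrix symbol satisfy
$b=b_0+O(\ep)$ in $S^0$. Suppose that $|b_0(x,\xi)u|\geq c|u|$ for all $\xi,u$
and all $x$ near a compact set. Then, for small $\ep$ and for $u$ supported in
this set,
\begin{equation}
[u]_s\leq C[\Op(b)u]_s. \label{ell}
\end{equation}
Indeed, it suffices to apply the operator whose symbol is
$(b_0^*b_0)^{-1}b_0^*$ times a cutoff, and to absorb the error $C\ep[u]_s$.

Fix $\chi_1,\chi_2\in C_0^\infty(\Omega)$ with $\chi_1=1$ near $\overline G$ and
$\chi_2=1$ near $\supp\chi_1$. Fix also $\chi\in C_0^\infty(-1,1)$ with
$0\leq\chi\leq1$ and $\chi=1$ on $[-1/2,1/2]$. For a symmetric tensor $f$, set
\[
f^\ep_{\alpha\beta}=f_{\alpha\beta},\quad f^\ep_{\alpha n}=\ep f_{\alpha n},
\quad f^\ep_{nn}=\ep^2f_{nn}.
\]
The symmetric differential of a covector field $V$ is
$(d^sV)_{ij}=\frac12(\partial_iV_j+\partial_jV_i)-\Gamma^l_{ij}V_l$. Along a
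geodesic, $(d^sV)(\dot x,\dot x)$ is the derivative of $V(\dot x)$. Hence, its
integral vanishes if $V$ has compact support in $\Omega$. Define
\begin{equation}
Pv=\varphi_\lambda(d^sV)^\ep,\quad\text{where }
V=\varphi_\lambda^{-1}(\ep v_1,\dots,\ep v_{n-1},v_n). \label{P}
\end{equation}
We use $P$ only near $\supp\chi_1$ and extend its coefficients smoothly to
$\R^n$. Write
\[
\xi=(\eta,\xi_n),\qquad\zeta=\xi_n+i .
\]
Since $\varphi_\lambda\ep^2\partial_n\varphi_\lambda^{-1}=\ep^2\partial_n-1$,
the operator $P$ has the symbol $p_0+O(\ep)$, where
\begin{equation}
p_0v=i(\eta,\zeta)\odot v+v_n\kappa. \label{p0}
\end{equation}
Here $\odot$ is the symmetrized tensor product, and $\kappa$ is regarded as a
symmetric tensor with $\kappa_{in}=0$. As $\zeta\neq0$, the map
$v\mapsto((p_0v)_{in})_{i=1}^n$ is triangular and invertible. For large $|\xi|$
the first term of (\ref{p0}) dominates. Hence,
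\begin{equation}
|p_0v|\geq c\langle\xi\rangle|v|. \label{pell}
\end{equation}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{symb}
Let $b(\theta,t)$ be smooth on $\Sp^{n-1}\times\R$ and rapidly decreasing in $t$
with all its derivatives. Then
$a(\xi)=\iint e^{it\xi\cdot\theta}b(\theta,t)\,dt\,d\theta$ belongs to $S^{-1}$.
Each seminorm of $a$ is bounded by finitely many seminorms of $b$.
\end{lemma}

\textbf{Proof.} Integration by parts in $t$ gives
$|a|\leq C\int\langle\xi\cdot\theta\rangle^{-2}d\theta
\leq C\langle\xi\rangle^{-1}$. Apply to $a$ the field $\xi\cdot\partial_\xi$ or a
rotation field $\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i}$. Integrating by
parts in $t$ or in $\theta$ respectively, we get an integral of the same form.
This gives all symbol estimates for $|\xi|\geq1$. For $|\xi|\leq1$ they are
obvious. \hfill$\square$

Let $\Phi_t$ be the geodesic flow on the unit sphere bundle of $\Omega$, and let
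$\pi$ be the projection to $\Omega$. The next lemma is a form of velocity
averaging, cf. \cite{GLPS}. It is the reason why conjugate points are allowed.

\begin{lemma}\label{far}
Let $\mathcal K\subset\Omega$ be compact. Let $b(x,\theta,t)$ be a smooth
function on the domain of the flow, which vanishes unless
$x,\pi\Phi_t(x,\theta)\in\mathcal K$. Put
\[
\mathcal Bu(x)=\iint b(x,\theta,t)\,u(\pi\Phi_t(x,\theta))\,dt\,d\theta .
\]
Then for every integer $j\geq0$ there is $l=l(j,n)$ such that
$\|\mathcal Bu\|_{H^{j+1/2}}\leq C\|b\|_{C^l}\|u\|_{H^{j-1/2}}$ for all smooth
$u$ supported in $\mathcal K$.
\end{lemma}

\textbf{Proof.} A derivative of $\mathcal Bu$ is a sum of operators of the same
form applied to $u$ and to its first derivatives. So we may take $j=0$.
Enlarging $\mathcal K$, it suffices to pair $\mathcal Bu$ with functions $u_1$
supported in $\mathcal K$. Let $t_0>0$ be small, and let $dX$ be the Liouville
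measure, which is invariant under $\Phi_t$. For $\psi\in C_0^\infty(-t_0,t_0)$,
put $T_\psi u(X)=\int\psi(t)u(\pi\Phi_tX)dt$. Then
\[
\|T_\psi u\|_{L^2}^2=\iint\widetilde\psi(t)\,u(\pi\Phi_tX)\,
\overline{u(\pi X)}\,dt\,dX,\qquad
\widetilde\psi(t)=\int\psi(t+t')\overline{\psi(t')}\,dt' .
\]
For small $t$, the equality $\pi\Phi_t(x,\theta)-x=\tilde t\,\tilde\theta$,
where $|\tilde\theta|=1$ and $\tilde t$ has the sign of $t$, defines a smooth
change of variables. Hence, by Lemma \ref{symb}, the last expression is the
quadratic form of a pseudodifferential operator of order $-1$. Thus, for some
$l_1$,
\begin{equation}
\|T_\psi u\|_{L^2}\leq C\|\psi\|_{C^{l_1}}\|u\|_{H^{-1/2}}. \label{T}
\end{equation}

By a partition of unity, assume that $|t-t_1|<t_0/4$ on $\supp b$ for some
$t_1$. Absorb the density of $dx\,d\theta$ with respect to $dX$ in $b$. Choose
$\psi_0\in C_0^\infty(-t_0/4,t_0/4)$ with integral $1$. By invariance of $dX$,
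\[
\int(\mathcal Bu)u_1\,dx=\iiint\widetilde b(X,t,t')\,
u(\pi\Phi_t\Phi_{t_1}X)\,u_1(\pi\Phi_{t'}X)\,dt\,dt'\,dX,
\]
where $\widetilde b=\psi_0(t')b(\Phi_{t'}X,t_1+t-t')$ is supported in
$|t|,|t'|<t_0/2$. Put $e_p(t)=\chi(t/t_0)e^{ipt}$. By Fourier inversion in
$(t,t')$, this integral equals
\[
\iiint\widehat b(X,p,q)\,T_{e_p}u(\Phi_{t_1}X)\,T_{e_q}u_1(X)\,dX\,dp\,dq,
\]
where $|\widehat b|\leq C\|b\|_{C^l}\langle(p,q)\rangle^{-l}$. For large $l$,
the Cauchy--Schwarz inequality and (\ref{T}) bound it by
$C\|b\|_{C^l}\|u\|_{H^{-1/2}}\|u_1\|_{H^{-1/2}}$. \hfill$\square$

\subsection{Backprojection along almost horizontal rays}

Let $x\in\supp\chi_2$, $\omega\in\Sp^{n-2}$ and $\mu_0\in\R$. Let $x(t)$ be the
maximal geodesic with $x(0)=x$ and $\dot x(0)=\theta=(\omega,\mu_0)$. For small
$t$,
\[
x(t)=x+t\theta+t^2Q(x,\theta,t),
\]
where $Q=(\overline Q,Q_n)$ is smooth and $Q_n=\kappa(x,\omega)/2$ when
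$t=\mu_0=0$. Fix a small $t_0>0$, independent of $\lambda$, such that
$Q_n\geq3\kappa/8$ for $|t|,|\mu_0|\leq t_0$. Let $|\mu_0|\leq t_0^2$. If $t_0$
is small enough, then $x_n(\pm t_0/2)-x_n\geq t_0^2/(16R)$. By (\ref{convex}),
\begin{equation}
x_n(t)-x_n\geq\frac{t_0^2}{16R}\quad\text{for all }|t|\geq t_0/2. \label{rise}
\end{equation}
Minimizing $\mu_0t+3\kappa t^2/8$, we also find that the minimum $d$ of $x_n(t)$
satisfies
\begin{equation}
d\geq x_n-\frac{2\mu_0^2}{3\kappa}. \label{dip}
\end{equation}

Put $\mu_0=\ep\mu$ and $\Theta=(\omega,\mu)\otimes(\omega,\mu)$. Define the
tensor field
\[
Lf(x)=\frac{\chi_2(x)}{\ep}\int_{\Sp^{n-2}}\int_\R
\chi\Big(\frac{\ep\mu}{t_0^2}\Big)e^{-\mu^2/\kappa}\,\Theta
\left(\int f_{x(t)}(\dot x,\dot x)\,dt\right)d\mu\,d\omega .
\]

\begin{lemma}\label{upper}
If $f$ is supported in $\overline G$, then
\[
[\varphi_\lambda Lf]_6^2\leq C\lambda^{15/2-2k}\int_\Sigma W_g|I_gf|_k^2\,dz .
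\]
\end{lemma}

\textbf{Proof.} The inner integral in $Lf$ equals $|\theta|_gI_gf(z)$, where
$z=z(x,\theta)$ is the unit vector with which the geodesic enters $M$. The
derivatives of $z(x,\theta)$ are bounded whenever the geodesic meets
$\overline G$. By (\ref{dip}) and (\ref{depth}),
\[
\varphi_\lambda(x)e^{-\mu^2/\kappa}\leq W_g(z)^{1/2}e^{-\mu^2/(3\kappa)}.
\]
Differentiation of $e^{-\mu^2/\kappa}$ in $x$ produces only powers of $\mu$.
Hence, by the Cauchy--Schwarz inequality,
\[
\varphi_\lambda^2|Lf|_k^2\leq C\ep^{-3}\int_{\Sp^{n-2}}\int_{|\mu_0|\leq t_0^2}
\big(W_g|I_gf|_k^2\big)(z(x,\theta))\,d\mu_0\,d\omega .
\]
Integrating in $x$ and using Santal\'o's formula, we obtain
\begin{equation}
\|Lf\|_{k,\lambda}^2\leq C\lambda^{3/2}\int_\Sigma W_g|I_gf|_k^2\,dz.
\label{Lk}
\end{equation}
Next, for any $F\in C_0^\infty(\Omega)$,
\[
\|\varphi_\lambda\partial_nF\|_{L^2}
=\|(\partial_n-\lambda)(\varphi_\lambda F)\|_{L^2}
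\geq\lambda\|\varphi_\lambda F\|_{L^2}.
\]
So $\|F\|_{j,\lambda}\leq C\lambda^{j-k}\|F\|_{k,\lambda}$ for $j\leq k$. Since
$\ep^2\partial_n(\varphi_\lambda F)=\varphi_\lambda(1+\ep^2\partial_n)F$,
\[
[\varphi_\lambda F]_6\leq C\sum_{j=0}^6\ep^j\|F\|_{j,\lambda}
\leq C\lambda^{3-k}\|F\|_{k,\lambda}.
\]
It remains to take $F=Lf$ and use (\ref{Lk}). \hfill$\square$

\begin{lemma}\label{psdo}
Let $f$ be supported in $\supp\chi_1$ and $u=\varphi_\lambda f^\ep$. Then
\[
\varphi_\lambda Lf=\Op(a)u+\mathcal Eu,\qquad
[\mathcal Eu]_{11/2}\leq C\ep[u]_{9/2},
\]
where the symbol $a$ does not depend on $f$ and $a=\chi_2a_0+O(\ep)$ in
$S^{-1}$. For every complex symmetric tensor $U$,
\begin{equation}
\langle a_0U,U\rangle=\frac{2\pi}{|\zeta|}\int_{\Sp^{n-2}}e^{-|\nu|^2/\kappa}
\Big|U\big((\omega,\nu),(\omega,\nu)\big)+\frac{i\kappa}{\zeta}U_{nn}\Big|^2
d\omega,\qquad\nu=-\frac{\eta\cdot\omega}{\zeta}. \label{a0}
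\end{equation}
Here $U(\cdot,\cdot)$ is bilinear, and $\langle\cdot,\cdot\rangle$ is the
Hermitian product of tensors.
\end{lemma}

\textbf{Proof.} Insert $1=\chi(t/t_0)+(1-\chi(t/t_0))$ in the inner integral of
$Lf$, and let $\mathcal Eu$ be the contribution of the second term to
$\varphi_\lambda Lf$. We may also insert the factor $\chi_2(x(t))$ in it. After
passing to unit speed, $\mathcal E$ is a matrix of operators from
Lemma \ref{far}. Their amplitudes contain the factor
$e^{-\lambda(x_n(t)-x_n)}$. By (\ref{rise}), the $C^l$ norms of these amplitudes
are $O(e^{-c\lambda})$. The norms $[\cdot]_s$ and $\|\cdot\|_{H^s}$ differ by at
most a power of $\lambda$. So Lemma \ref{far} with $j=5$ gives the estimate of
$\mathcal E$.

In the first term, put $t=\ep s$ and write $x(t)-x=(\ep\overline Y,\ep^2Y_n)$.
Then
\[
\overline Y=s\omega+\ep s^2\overline Q,\qquad Y_n=\mu s+s^2Q_n,
\]
and $\varphi_\lambda(x)f_{x(t)}(\dot x,\dot x)
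=e^{-Y_n}u_{x(t)}(\partial_sY,\partial_sY)$. Hence, this term is $\Op(a)u$ with
\begin{equation}
aU=\chi_2\iiint e^{i\xi\cdot Y}\chi\Big(\frac{\ep\mu}{t_0^2}\Big)
\chi\Big(\frac{\ep s}{t_0}\Big)e^{-\mu^2/\kappa-Y_n}\,
U(\partial_sY,\partial_sY)\,\Theta\,ds\,d\mu\,d\omega. \label{a}
\end{equation}
On the support of the integrand,
\[
\mu^2/\kappa+Y_n\geq\mu^2/\kappa+\mu s+3\kappa s^2/8\geq c(\mu^2+s^2).
\]
Thus, the amplitude in (\ref{a}) is smooth in all variables, including
$\ep\in[0,1]$, and all its derivatives decrease rapidly in $(\mu,s)$, uniformly
in $\ep$.

We now make the phase independent of $x$ and $\ep$. Define new variables by
\[
\tilde t=t|\omega+t\overline Q|,\qquad
x(t)-x=\tilde t\,(\tilde\omega,\tilde\mu_0),\qquad|\tilde\omega|=1 .
\]
The map $(\omega,\mu_0,t)\mapsto(\tilde\omega,\tilde\mu_0,\tilde t)$ is smooth.
On $\{t=0\}$ it is the identity and has an invertible differential. So it is a
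diffeomorphism for $|t|,|\mu_0|\leq t_0$, provided that $t_0$ was chosen small
enough. Put $\tilde\mu=\tilde\mu_0/\ep$ and $\tilde s=\tilde t/\ep$. Then
$Y=\tilde s(\tilde\omega,\tilde\mu)$. Moreover, $(\mu,s)$ is the product of
$(\tilde\mu,\tilde s)$ and an invertible matrix which depends smoothly on
$(x,\tilde\omega,\ep\tilde\mu,\ep\tilde s)$. Hence, the amplitude keeps the
above properties in the new variables.

Finally, pass to the variables
$(\tilde\omega,\tilde\mu)/\langle\tilde\mu\rangle\in\Sp^{n-1}$ and
$\tilde s\langle\tilde\mu\rangle\in\R$. By the rapid decrease, the amplitude
extends smoothly by zero to the poles of the sphere. It satisfies the conditions
of Lemma \ref{symb}, and so do its derivatives in $x$ and $\ep$. Therefore, $a$
and $\partial_\ep a$ are bounded in $S^{-1}$, and $a=a|_{\ep=0}+O(\ep)$ in
$S^{-1}$.

It remains to compute $a|_{\ep=0}=\chi_2a_0$. For $\ep=0$, put $q=\mu+\kappa s$.
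Then
\[
\overline Y=\frac{(q-\mu)\omega}{\kappa},\quad Y_n=\frac{q^2-\mu^2}{2\kappa},
\quad\partial_sY=(\omega,q),\quad
\frac{\mu^2}\kappa+Y_n=\frac{q^2+\mu^2}{2\kappa}.
\]
The integrals in $q$ and $\mu$ are now complex conjugates of each other, and
\[
\langle a_0U,U\rangle=\int_{\Sp^{n-2}}\frac1\kappa\left|\int_\R
e^{i(\zeta q^2/2+q\,\eta\cdot\omega)/\kappa}\,
U\big((\omega,q),(\omega,q)\big)dq\right|^2d\omega .
\]
The complex Gaussian in this formula has mean $\nu$ and variance
$i\kappa/\zeta$. The squared modulus of its integral is
$2\pi\kappa|\zeta|^{-1}e^{-|\nu|^2/\kappa}$. This proves (\ref{a0}).
\hfill$\square$

\subsection{Ellipticity}

\begin{lemma}\label{pos}
For all $x\in\supp\chi_2$, $\xi\in\R^n$ and all complex symmetric tensors $U$,
\[
|U|^2\leq C\big(\langle\xi\rangle\langle a_0U,U\rangle
+\langle\xi\rangle^{-2}|p_0^*U|^2\big).
\]
\end{lemma}

\textbf{Proof.} The symbols $a_0,p_0$ depend on $x$ and $g$ only through the
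quadratic form $\kappa$, which lies in a compact set of positive definite forms.
If the lemma is false, then there are sequences $\kappa_j\to\kappa$, $U_j\to U$
with $|U|=1$, and $\xi^{(j)}$, along which both terms on the right tend to zero.
Write $\eta_j,\zeta_j$ for the corresponding values of $\eta,\zeta$. We pass to
subsequences when needed.

Suppose first that $\xi^{(j)}\to\xi\in\R^n$. Then $p_0^*U=0$, and the expression
under the modulus in (\ref{a0}) vanishes for all $\omega$. This expression also
vanishes for every tensor $p_0v$, because $(\eta,\zeta)\cdot(\omega,\nu)=0$ and
$(p_0v)_{nn}=i\zeta v_n$. Choose $v$ such that $(U-p_0v)_{in}=0$ for all $i$.
Then $(U-p_0v)_{\alpha\beta}\omega^\alpha\omega^\beta=0$ for all $\omega$, and
so $U=p_0v$. Since $p_0^*U=0$, we get $U=0$, a contradiction.

Suppose now that $|\xi^{(j)}|\to\infty$ and
$\xi^{(j)}/|\xi^{(j)}|\to\hat\xi=(\hat\eta,\hat\xi_n)$. By (\ref{p0}),
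$U(\hat\xi,\cdot)=0$. To obtain a contradiction, it suffices to show that $U$
vanishes on the hyperplane $\hat\xi^\perp$. Put $\rho_j=|\eta_j|/|\zeta_j|$.

If $\rho_j$ is bounded, then $|\zeta_j|\to\infty$ and $\hat\xi_n\neq0$. Since
$\langle\xi\rangle\geq|\zeta|$, formula (\ref{a0}) gives $U(\theta,\theta)=0$
for all $\theta=(\omega,-\hat\eta\cdot\omega/\hat\xi_n)$. The multiples of these
vectors fill $\hat\xi^\perp$.

Let $\rho_j\to\infty$. Rotating the variables $\overline x$ for each $j$, we may
assume that $\eta_j=|\eta_j|e_1$, where $e_1,\dots,e_n$ is the standard basis.
Then $\hat\xi=e_1$. Restrict the integral in (\ref{a0}) to
\[
\omega=\frac r{\rho_j}e_1+\Big(1-\frac{r^2}{\rho_j^2}\Big)^{1/2}\omega',
\qquad|r|\leq1,\quad\omega'\in\Sp^{n-2}\cap e_1^\perp .
\]
This set is nonempty because $n\geq3$. On it,
$d\omega\geq c\rho_j^{-1}dr\,d\omega'$ and $\nu=-r|\zeta_j|/\zeta_j$. Also,
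$\langle\xi^{(j)}\rangle/(|\zeta_j|\rho_j)\geq1$. Let
$|\zeta_j|/\zeta_j\to b_1$ and $1/\zeta_j\to b_2$, so that $|b_1|=1$. In the
limit,
\[
U(\omega',\omega')-2rb_1U(\omega',e_n)
+\big(r^2b_1^2+ib_2\kappa(\omega')\big)U_{nn}=0
\]
for all $|r|\leq1$ and all $\omega'$. The coefficients of this polynomial in $r$
vanish. Hence, $U_{nn}=U(\omega',e_n)=U(\omega',\omega')=0$, and $U$ vanishes on
$e_1^\perp$. \hfill$\square$

\subsection{Proofs of Lemmas 3.1 and 4.1}

Let $f\in H$ be smooth and $u_0=\varphi_\lambda f$. In both cases we prove that,
for small $\ep$,
\begin{equation}
[u_0]_2\leq C[\varphi_\lambda Lf]_6. \label{goal}
\end{equation}
This is sufficient. Indeed, $\|f\|_{2,\lambda}\leq C\lambda^2[u_0]_2$, and so
Lemma \ref{upper} gives
\[
\|f\|_{2,\lambda}^2\leq C\lambda^{23/2-2k}\int_\Sigma W_g|I_gf|_k^2\,dz .
\]
For $k=14$ we have $2k-23/2\geq k+2$, and (\ref{carl}) follows.

\textbf{Proof of Lemma \ref{Can}.} Here $f_{in}=0$, and so $f^\ep=f$. By
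(\ref{pell}), the operator $P^*P$ is elliptic of order two. The field $P^*u_0$
is supported in $\overline G$, and $\chi_1=1$ near $\overline G$. Hence, finitely
many steps of the parametrix construction give an operator $\mathcal Q$ of order
$-2$ such that the fields
\[
v=\chi_1\mathcal QP^*u_0,\qquad u=u_0-Pv
\]
satisfy
\begin{equation}
[P^*u]_{7/2}\leq C\ep[u_0]_0. \label{sol}
\end{equation}
Both fields are supported in $\supp\chi_1$. With $V$ as in (\ref{P}), we have
$u=\varphi_\lambda(f-d^sV)^\ep$ and $L(f-d^sV)=Lf$. By Lemma \ref{pos}, estimate
(\ref{ell}) applies to the column formed by the operators
$\langle D_\ep\rangle\Op(a)$ and $\langle D_\ep\rangle^{-1}P^*$. Using
Lemma \ref{psdo} and (\ref{sol}), we obtain
\[
[u]_{9/2}\leq C[\Op(a)u]_{11/2}+C[P^*u]_{7/2}
\leq C[\varphi_\lambda Lf]_6+C\ep[u]_{9/2}+C\ep[u_0]_0 .
\]
Thus, for small $\ep$,
\begin{equation}
[u]_4\leq C[\varphi_\lambda Lf]_6+C\ep[u_0]_0. \label{u4}
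\end{equation}

We now return from $u$ to $u_0$. Since $(u_0)_{in}=0$, we have
$(Pv)_{in}=-u_{in}$. By (\ref{chr}), these equations are
\[
(\ep^2\partial_n-1)v_n=-u_{nn},\qquad
(\ep^2\partial_n-1)v_\alpha
=-2u_{\alpha n}-\ep\partial_\alpha v_n+2\ep^2\Gamma^\beta_{\alpha n}v_\beta .
\]
The symbol of $\ep^2\partial_n-1$ has modulus at least one. So the first
equation gives $[v_n]_4\leq[u]_4$, and the second one then gives
$[v]_3\leq C[u]_4$ for small $\ep$. Therefore,
\[
[u_0]_2\leq[u]_2+C[v]_3\leq C[u]_4 .
\]
Substituting (\ref{u4}) and absorbing the term $C\ep[u_0]_0$, we obtain
(\ref{goal}). \hfill$\square$

\textbf{Proof of Lemma \ref{Cis}.} Here $f=\psi\,dx^2$ and
$f^\ep=\psi(U_0+\ep^2dx_n^2)$, where $U_0=d\overline x^2$. Since $n\geq3$, the
set of $\omega\in\Sp^{n-2}$ with $|\eta\cdot\omega|\leq|\zeta|$ has measure at
least $c|\zeta|/\langle\xi\rangle$. By (\ref{a0}),
$\langle a_0U_0,U_0\rangle\geq c\langle\xi\rangle^{-1}$. Hence, (\ref{ell})
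applies to the operator which maps the scalar function $\varphi_\lambda\psi$ to
$\langle D_\ep\rangle\Op(a)(\varphi_\lambda f^\ep)$. By Lemma \ref{psdo},
\[
[\varphi_\lambda\psi]_{9/2}\leq C[\varphi_\lambda Lf]_6
+C\ep[\varphi_\lambda\psi]_{9/2}.
\]
This implies (\ref{goal}) for small $\ep$. \hfill$\square$

\end{document}
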